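\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ii}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
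\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Maximal symmetry for arbitrary solvmanifolds]{Maximal symmetry for arbitrary simply-connected solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jablonski showed that a simply-connected, unimodular solvable Lie group has a left-invariant metric whose isometry group contains, up to conjugation, that of every other left-invariant metric. Without unimodularity this can fail. We give an algebraic criterion which decides, for every simply-connected solvable Lie group, whether such a metric exists. Moreover, every such group has a metric whose isometry algebra contains all the others, and whose isometry group contains all those with a Levi factor of finite center. When the group admits a Ricci soliton, the soliton is such a metric.
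\end{abstract}

\maketitle

\section{Introduction}

The left-invariant metrics on a fixed Lie group can have very different isometry groups. One way to single out a preferred geometry is to ask for a metric which has all of these symmetries at once.

\begin{defin}[\cite{J19}]\label{def:max}
A left-invariant metric $g$ on a Lie group $R$ is \emph{maximally symmetric} if for every left-invariant metric $g'$ there is a diffeomorphism $\phi$ of $R$ with
$$\Isom(R,g')\subset \phi\Isom(R,g)\phi^{-1}.$$
If such a metric exists, $R$ is called a \emph{maximal symmetry space}.
\end{defin}

The notion is due to Gordon and Jablonski \cite{GJ19}, who require $\phi$ to be an automorphism. We treat both versions. In \cite{GJ21} the same authors call $g$ \emph{infinitesimally maximally symmetric} if its isometry algebra contains a copy of that of every left-invariant metric.

For simply-connected solvable groups, the following is known. Unimodular, completely solvable groups are maximal symmetry spaces by the work of Gordon and Wilson \cite{GW}, and Jablonski \cite{J19} extended this to all unimodular solvable groups. Among non-unimodular groups, those with an Einstein metric are maximal symmetry spaces, while the product of $\R$ with the non-abelian two-dimensional group is not \cite{GJ19}. Ricci solitons are always infinitesimally maximally symmetric \cite{GJ21}. Progress by Epstein and Jablonski on the infinitesimal question, for certain groups of low step, is reported in \cite{GJ21,J21}. An algebraic criterion for maximal symmetry is asked for in \cite[Open Problem 5.12]{J21}, and \cite{GJ21} asks whether infinitesimally maximally symmetric metrics always exist.

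We answer both questions for all simply-connected solvable groups. Recall that such a group $R$ has an associated completely solvable group $S$, its \emph{real shadow} \cite{J19,GJ21,CKLNO}; the construction is reviewed in Section \ref{sec:enlarge}, and $S=R$ when $R$ is completely solvable. An element $X$ of a Lie algebra is \emph{elliptic} if $\ad X$ is semisimple with eigenvalues in $i\R$. In particular, central elements are elliptic.

\begin{thm}\label{thm:main}
Let $R$ be a simply-connected solvable Lie group with real shadow $S$. Then $R$ fails to be a maximal symmetry space if and only if both of the following hold.
\begin{itemize}
\item[(a)] The Lie algebra $\fr$ contains a non-zero elliptic element.
\item[(b)] We have $\fs=\fs_1\ltimes\fs_2$, where $\fs_1$ is an Iwasawa subalgebra of $\su(n,1)$ for some $n\geq1$, and the action of $\fs_1$ on $\fs_2$ extends to a homomorphism $\su(n,1)\to\Der(\fs_2)$.
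\end{itemize}
\end{thm}

In (b), $\fs_1$ acts on $\fs_2$ with trace zero, so neither $S$ nor $R$ is unimodular. Thus the main theorem of \cite{J19} is a special case. Even when (a) and (b) hold, there is a best metric, and we can say exactly which isometry groups it misses. We say $R$ is of \emph{real type} if each $\ad X$ is nilpotent or has an eigenvalue outside $i\R$. This includes all completely solvable groups and all exponential groups.

\begin{thm}\label{thm:best}
Every simply-connected solvable Lie group $R$ has a left-invariant metric $\hat g$ such that, for every left-invariant metric $g$,
\begin{enumerate}
\item the Lie algebra of $\Isom(R,g)$ embeds in that of $\Isom(R,\hat g)$, and
\item $\Isom(R,g)$ is conjugate by a diffeomorphism to a subgroup of $\Isom(R,\hat g)$ if and only if its Levi subgroups have finite center.
\end{enumerate}
If $R$ is of real type, the diffeomorphism in \textup{(ii)} can be taken to be an automorphism of $R$.
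\end{thm}

\begin{cor}\label{cor:soliton}
If $R$ admits a left-invariant Ricci soliton, then the isometry group of the soliton is conjugate by a diffeomorphism to $\Isom(R,\hat g)$. Hence the soliton is maximally symmetric unless \textup{(a)} and \textup{(b)} both hold, in which case no metric is.
\end{cor}

For groups of real type, (a) just says that $\fr$ has non-zero center. So every group of real type with centerless Lie algebra has a maximally symmetric metric in the strong sense of \cite{GJ19}. To illustrate (b), let $AN$ be the Iwasawa group of a symmetric space of non-compact type and $k\geq1$. By Theorem \ref{thm:main} and Lemma \ref{lem:roots}, $AN\times\R^k$ is a maximal symmetry space precisely when no restricted root has multiplicity one.

As in \cite{J19}, the plan is to enlarge a given isometry group until it contains a transitive completely solvable group $S$. In the unimodular case $S$ is then normal, and conjugacy of maximal compact subgroups finishes the proof. In general the isometry group has a non-compact semisimple part, and the parts coming from different metrics have to be merged. This is the main work of the paper. We call a Lie algebra $\fe\supset\fs$ an \emph{envelope} of $\fs$ if $\fs$ contains the radical of $\fe$ and projects onto an Iwasawa subalgebra of the semisimple quotient, which is assumed to have no compact factors. See Theorem \ref{thm:env} for the equivariant form of the following.

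\begin{thm*}
Every completely solvable Lie algebra $\fs$ has an envelope into which all of its envelopes embed, by maps that take $\fs$ onto $\fs$.
\end{thm*}

Envelopes are a way of packaging the pre-Levi decompositions discussed in \cite{J21}, and the existence of a maximal one is the subject of \cite[Open Problem 5.13]{J21}. Our proof attaches a set of simple roots to $\fs$, glues the corresponding rank one algebras by means of Kac's local Lie algebras \cite{Kac}, and splits the resulting extension using Kostant's theorem \cite{Ko}.

In the last section we determine, for general $R$, when conjugation by automorphisms suffices.

\section{Preliminaries}

Lie algebras and their modules are real and finite-dimensional, apart from one auxiliary algebra in Proposition \ref{prop:glue}. Completely solvable means solvable with all $\ad X$ having real eigenvalues. A semisimple algebra is of non-compact type if it has no non-zero compact ideal; the zero algebra is allowed. A maximal compact subalgebra of a semisimple algebra is the fixed algebra of a Cartan involution, and it is its own normalizer.

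\subsection{Known results}
Besides the theorems of Levi and Malcev, we use the following.

\begin{itemize}
\item[(S1)] A completely reducible group of automorphisms of a Lie algebra preserves a Levi factor \cite{Mos}. A compact group of automorphisms of a semisimple algebra preserves a maximal compact subalgebra.
\item[(S2)] In a Lie group $H$ with finitely many components, every compact subgroup is conjugate into a fixed maximal compact subgroup $K$. The action of $K$ on $H/K$ is diffeomorphic to a linear action on a vector space \cite[XV.3.1]{Ho}.
\item[(S3)] If $A$ is the identity component of a solvable real linear algebraic group, then $A=T\ltimes A_+$. Here $T$ is any maximal compact subgroup, which is a torus, and $A_+$ consists of the elements with positive real eigenvalues.
\item[(S4)] A semisimple algebra $\fg$ of non-compact type is determined up to isomorphism by its restricted roots with multiplicities \cite[Ch.~X]{He}, hence by its Iwasawa subalgebra $\fs$. Any compact subgroup of $\Aut(\fs)$ has a conjugate in $\Aut(\fs)$ whose action extends to $\fg$. This is the main theorem of \cite{GJ19} applied to the symmetric Einstein metric.
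\end{itemize}

Let $\fg$ be semisimple of non-compact type, with Cartan involution $\theta$ and Iwasawa subalgebra $\fa+\fn$. For a simple restricted root $\alpha$, the spaces $\fg_{\pm\alpha}$ generate a simple subalgebra of real rank one,
$$\fg^\alpha=\fg_{-2\alpha}+\fg_{-\alpha}+(\fm^\alpha+\R H_\alpha)+\fg_\alpha+\fg_{2\alpha},$$
where $H_\alpha\in\fa$ is the coroot and $\fm^\alpha$ is fixed by $\theta$ \cite[Ch.~IX, \S2]{He}. We write $\fs^\alpha=\R H_\alpha+\fg_\alpha+\fg_{2\alpha}$ for its Iwasawa subalgebra. The $\fg^\alpha$ generate $\fg$. Each non-zero $X\in\fg_\alpha$ belongs to an $\slt$-triple $(X,H_\alpha,Y)$ with $Y$ a multiple of $\theta X$.

\subsection{Envelopes}

\begin{defin}
An \emph{envelope} of a completely solvable algebra $\fs$ is a Lie algebra $\fe\supset\fs$ whose radical $\fu$ lies in $\fs$, such that $\fe/\fu$ is of non-compact type with Iwasawa subalgebra $\fs/\fu$. Its \emph{rank} is the real rank of $\fe/\fu$.
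\end{defin}

If $\fg$ is a Levi factor of $\fe$, then $\fs=(\fs\cap\fg)\ltimes\fu$. We regard the simple roots of $\fe/\fu$ as characters of $\fs$ and call them the simple roots of $\fe$. For each of them, $\fg^\alpha+\fs$ is an envelope of rank one with simple root $\alpha$. We call these the \emph{rank one pieces} of $\fe$. Together with $\fs$ they generate $\fe$. If $\fj\subset\fs$ is an ideal of $\fe$, then $\fe/\fj$ is an envelope of $\fs/\fj$.

\begin{lemma}\label{lem:rigid}
Let $\fe$ be an envelope of $\fs$ and let $\fq$ be a Lie algebra.
\begin{enumerate}
\item In an $\fe$-module, a vector killed by $\fs$ is killed by $\fe$. Hence $\fs$-linear maps between $\fe$-modules are $\fe$-linear, and two homomorphisms $\fe\to\fq$ which agree on $\fs$ are equal.
\item Two semisimple subalgebras $\fg,\fg'\subset\fq$ of non-compact type with a common Iwasawa subalgebra are equal.
\end{enumerate}
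\end{lemma}

\begin{proof}
(i) For a triple $(X,H_\alpha,Y)$ in a Levi factor, a vector killed by $X$ and $H_\alpha$ is killed by $Y$. This gives the first claim, and the second follows by applying it to $\operatorname{Hom}(V,W)$. For the third, apply the second to the identity map of a faithful $\fq$-module.

(ii) Cartan subalgebras of a solvable algebra are conjugate by inner automorphisms, so we may use the same $\fa$ for $\fg$ and $\fg'$. The positive root spaces then agree. So do the coroots, since both Killing forms restrict on $\fa$ to twice that of the Iwasawa subalgebra. The third member of an $\slt$-triple in $\fq$ is determined by the first two, so $\fg_{-\alpha}=\fg'_{-\alpha}$ for all simple $\alpha$.
\end{proof}

The next lemma is a version, for real Lie algebras, of the extension theorem of Cline, Parshall and Scott \cite{CPS} for modules over a Borel subgroup.

\begin{lemma}\label{lem:extend}
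A homomorphism $\varphi:\fs\to\fq$ which extends to each rank one piece of an envelope $\fe$ extends to $\fe$.
\end{lemma}

\begin{proof}
Suppose first that $\fe=\fg$ is semisimple. Let $\tilde\fg\subset\fg\oplus\fq$ be generated by the graphs of the given extensions, and identify each rank one piece with its graph. We must show that the kernel $\fj$ of the surjection $\tilde\fg\to\fg$ is zero. Note that $\tilde\fg$ is generated by the $\fg^\alpha$, and so is perfect.

For distinct simple roots $\alpha,\beta$ we have $[\fg_{-\alpha},\fg_\beta]=0$ in $\tilde\fg$, as this bracket is computed in one piece. Likewise $\fm^\beta+\fa$ normalizes $\fs^\alpha$ and centralizes $H_\alpha$. For $Z\in\fm^\beta+\fa$, Lemma \ref{lem:rigid}(ii) gives $e^{t\ad Z}\fg^\alpha=\fg^\alpha$, so $Z$ normalizes $\fg_{\alpha}$ and $\fg_{-\alpha}$. It follows that
$$\tilde\fg=\tilde\fg_-+\tilde\fg_0+\tilde\fg_+,$$
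where $\tilde\fg_\pm$ is generated by the $\fg_{\pm\alpha}$ and $\tilde\fg_0$ by the $\fm^\alpha+\fa$: the right side contains the generators $\fg_{\pm\alpha}$ and is stable under bracketing with them.

Take $H\in\fa$ with $\alpha(H)=1$ for all simple $\alpha$. Then $\ad H$ is diagonalizable, with negative, zero and positive eigenvalues on the three summands. As $\tilde\fg_+$ lies in the graph of $\varphi$, it meets $\fj$ trivially, so $\ad H$ has no positive eigenvalue on $\fj$. Its trace on $\fj$ is zero because $\tilde\fg$ is perfect. Thus the ideal $\fj$ lies in $\tilde\fg_0$. It therefore commutes with all $\fg_{\pm\alpha}$ and is central. A perfect central extension of a semisimple algebra is trivial, so $\fj=0$.

In general write $\fe=\fg\ltimes\fu$ and extend $\varphi|_{\fs\cap\fg}$ to $\fg$. The map $\varphi|_\fu$ is $(\fs\cap\fg)$-linear, hence $\fg$-linear by Lemma \ref{lem:rigid}(i). The two maps together give a homomorphism on $\fe$.
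\end{proof}

\section{Constructing the maximal envelope from algebraic data of $\fs$}

Fix a completely solvable algebra $\fs$. Its \emph{core} $\ii$ is the largest ideal of $\fs$ which is an ideal of every rank one envelope. It is invariant under $\Aut(\fs)$, and it is an ideal of every envelope. Bars will denote quotients by $\ii$. We call an envelope \emph{maximal} if its radical is $\ii$.

\begin{thm}\label{thm:env}
\begin{enumerate}
\item Let $\fe$ be an envelope of $\fs$ and $F$ a compact group of automorphisms of $\fe$ preserving $\fs$. Then $\fe$ is contained in a maximal envelope to which the action of $F$ extends.
\item Any two maximal envelopes of $\fs$ are isomorphic by a map taking $\fs$ onto $\fs$.
\end{enumerate}
\end{thm}

\subsection{The simple roots of $\fs$}
Let $\Pi$ be the set of simple roots of all rank one envelopes of $\fs$. These are weights of the adjoint representation of $\fs$. The Killing form $B$ of $\fs$ is the sum of the squares of the weights. So $\fs/\ker B$ is Euclidean, and we get an inner product $(\,,\,)$ on its dual, the span of the weights.

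\begin{lemma}\label{lem:roots}
The set $\Pi$ is linearly independent. The radical $\fu^\alpha$ of a rank one envelope depends only on its simple root $\alpha$. The coroot satisfies $\lambda(H_\alpha)=2(\lambda,\alpha)/(\alpha,\alpha)$ for all weights $\lambda$.
\end{lemma}

\begin{proof}
Let $\fp=\fg\ltimes\fu$ be a rank one envelope, with simple root $\alpha$ and coroot $H\in\fg\cap\fs$. For $X\in\fu$ we have $B(H,X)=B_\fp(H,X)=0$, because the radical is Killing-orthogonal to $[\fp,\fp]$. Also $[\fs,\fs]\subset\ker B$. Hence $B(H,\cdot)$ is a positive multiple of $\alpha$, which gives the last assertion. The character $\delta=\tr\ad_\fs$ has $\delta(H)>0$, since $H$ has trace zero on $\fu$. So $(\delta,\alpha)>0$.

Let $\fp'$ be another rank one envelope, with radical $\fu'$ and simple root $\alpha'$, and suppose $(\alpha,\alpha')>0$. Then $\ad H$ has no negative eigenvalue on $\fs/\fu'$ and is invertible on the derived algebra of $\fs/\fu'$. A non-trivial irreducible $\fg$-module is generated under $\fg\cap\fs$ by its lowest $H$-eigenspace, whose eigenvalue is negative. So all non-trivial irreducible submodules of $\fu$ map to zero in $\fs/\fu'$. The image of $\fu$ is therefore an ideal killed by $\ad H$. It meets the derived algebra trivially, so it is central, so it is zero. Thus $\fu\subset\fu'$. By symmetry $\fu=\fu'$, and then $\alpha=\alpha'$.

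This proves the second assertion. It also shows that distinct elements of $\Pi$ have non-positive inner products. As they lie in the open half-space $(\delta,\cdot)>0$, they are independent.
\end{proof}

Fix a Cartan subalgebra $\fh$ of $\fs$. Subscripts will denote generalized weight spaces of $\fh$, so that $\fs_0=\fh$. Let $\fp$ be a rank one envelope with simple root $\alpha$. The subalgebra $\fp'=\bigoplus_{t\in\R}\fp_{t\alpha}$ maps onto $\fp/\fu^\alpha$, so it contains a Levi factor $\fg^\alpha$ of $\fp$. The coroot $H_\alpha$ is $\ad$-semisimple, so it lies in a Cartan subalgebra of $\fp'\cap\fs$, and this is conjugate to $\fh$ \cite[Ch.~VII, \S\S2--3]{Bou}. We may therefore choose $\fg^\alpha\subset\fp'$ with $H_\alpha\in\fh$, and we always do so. Its root spaces $\fg^\alpha_{k\alpha}$ then lie in $\fp_{k\alpha}$. We identify $\fg^\alpha$ with its image in $\bar\fp$.

\subsection{The quotient by the core}
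Let $\fa$ be the image of $\fh$ in $\bar\fs$, and put $\fn=\bigoplus_{\lambda\neq0}\bar\fs_\lambda$. Let $C$ be the cone of non-negative combinations of $\Pi$. The height of an element of $C$ is the sum of its coefficients.

\begin{lemma}\label{lem:quotient}
Let $\fp$ be any rank one envelope, with simple root $\alpha$.
\begin{enumerate}
\item All weights of $\bar\fs$ lie in $C$.
\item The algebra $\fa$ is abelian and acts diagonalizably on $\bar\fp$, and $\Pi$ is a basis of $\fa^*$. The element $H_\alpha\in\fa$ depends only on $\alpha$.
\item The algebra $\fg^\alpha$ centralizes $\fa\cap\ker\alpha$, and
$$\fs^\alpha=\R H_\alpha+\bar\fs_\alpha+\bar\fs_{2\alpha},\qquad
\bar\fu^\alpha=(\fa\cap\ker\alpha)+\textstyle\sum_{\lambda\notin\R\alpha}\bar\fs_\lambda .$$
\item The algebra $\fn$ is generated by the $\bar\fs_\beta$, $\beta\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V=\bigoplus_{\lambda\notin C}\fs_\lambda$ lies in $\fu^\alpha$. It is stable under the subalgebra $\fb=\bigoplus_{t\leq0}\fp_{t\alpha}$, because $\lambda\notin C$ implies $\lambda+t\alpha\notin C$ for $t\leq 0$. Since $\fp=\fs+\fb$, the Poincar\'e--Birkhoff--Witt theorem gives $U(\fp)V=U(\fs)V$. So the ideal of $\fs$ generated by $V$ is an ideal of every $\fp$, and $V\subset\ii$. This is (i).

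By (i), $H_\alpha$ has no negative eigenvalue on the $\fg^\alpha$-module $\bigoplus_t\bar\fu^\alpha_{t\alpha}$. This module is therefore trivial, and so it reduces to $\bar\fu^\alpha_0=\fa\cap\ker\alpha$. This gives (iii).

The common kernel of $\Pi$ in $\fa$ is centralized by every $\fg^\alpha$. As before, the ideal of $\bar\fs$ it generates is an ideal of every $\bar\fp$, and so is zero by the maximality of $\ii$. Hence $\fa$ is abelian and $\Pi$ is a basis of $\fa^*$. By Lemma \ref{lem:roots} the coroots are determined by the roots and form a basis of $\fa$. Each is diagonalizable on $\bar\fs$. With (iii), this gives (ii).

If $\lambda\neq0$ is a weight of $\bar\fs$, then $\lambda\in C$ and $(\lambda,\lambda)>0$, so $\lambda(H_\beta)>0$ for some $\beta\in\Pi$. If $\lambda\in\R\beta$, then $\bar\fs_\lambda$ is $\bar\fs_\beta$ or $[\bar\fs_\beta,\bar\fs_\beta]$. Otherwise $\bar\fs_\lambda\subset\bar\fu^\beta$, and $\slt$-theory gives $\bar\fs_\lambda=[\bar\fs_\beta,\bar\fs_{\lambda-\beta}]$. Now (iv) follows by induction on the height.
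\end{proof}

\begin{prop}\label{prop:glue}
For each $\alpha\in\Pi$ choose a rank one envelope $\fp^\alpha$ with simple root $\alpha$. There is a semisimple algebra $\bar\fg$ of non-compact type, with Iwasawa subalgebra $\bar\fs$, whose rank one pieces are the $\bar\fp^\alpha$.
\end{prop}

\begin{proof}
\emph{Step 1: the degree zero part.} Let $\fm$ be the algebra of derivations of $\bar\fs$ which kill $\fa$, have trace zero on each $\bar\fs_\alpha$ ($\alpha\in\Pi$), and extend to a derivation of each $\bar\fp^\alpha$. The extensions are unique, by Lemma \ref{lem:rigid}(i) applied to their exponentials. An element of $\fm$ preserves the weight spaces $\bar\fp^\alpha_{\pm\alpha}=\fg^\alpha_{\pm\alpha}$, hence $\fg^\alpha$. There it is an inner derivation which kills $H_\alpha$ and has trace zero on $\fg^\alpha_\alpha$. So it acts on $\fg^\alpha$ as an element of $\fm^\alpha$.

We claim that $\fm^\beta$, which acts faithfully on $\bar\fs$, lies in $\fm$. An element $D\in\fm^\beta$ kills $\fa$ and has imaginary eigenvalues, so we need only extend it to $\bar\fp^\alpha$ for $\alpha\neq\beta$. By Lemma \ref{lem:quotient}(iii), $D$ preserves $\fs^\alpha$ and $\bar\fu^\alpha$. Suppose the action $\sigma:\fg^\alpha\to\Der(\bar\fu^\alpha)$ is faithful. Conjugation by $e^{tD}$ preserves $\sigma(\fs^\alpha)$, hence $\sigma(\fg^\alpha)$ by Lemma \ref{lem:rigid}(ii), and this extends $D$. Otherwise $\sigma=0$. Then $(\alpha,\beta)=0$, so $\fs^\beta\subset\bar\fu^\alpha$ centralizes $\fs^\alpha$. By Lemma \ref{lem:rigid}(i) so does $\fg^\beta$. Thus $D$ vanishes on $\fs^\alpha$, and we extend it by zero on $\fg^\alpha$.

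\emph{Step 2: gluing.} Put $\cG_0=\fm\oplus\fa$ and $\cG_{\pm1}=\bigoplus_{\alpha\in\Pi}\fg^\alpha_{\pm\alpha}$. Define a bracket $\cG_{-1}\times\cG_1\to\cG_0$ to be that of $\fg^\alpha$ on matching summands and zero on the others. It is $\cG_0$-equivariant, as $\cG_0$ acts on each $\bar\fp^\alpha$ by derivations. Thus $\cG_{-1}\oplus\cG_0\oplus\cG_1$ is a local Lie algebra. By \cite[Proposition 4]{Kac} and its proof, it is the local part of a universal graded Lie algebra $\cG=\cG_-\oplus\cG_0\oplus\cG_+$, in which $\cG_\pm$ is free on $\cG_{\pm1}$.

Let $\theta_\alpha$ be a Cartan involution of $\fg^\alpha$ with $\theta_\alpha H_\alpha=-H_\alpha$. Define $\theta$ to be $1$ on $\fm$, $-1$ on $\fa$, and $\theta_\alpha$ on $\fg^\alpha_{\pm\alpha}$. By Step 1 this respects the local brackets, so it extends to an involution of $\cG$.

By Lemma \ref{lem:quotient}(iv) there is a surjective homomorphism $\pi:\cG_0\oplus\cG_+\to\fm\ltimes\bar\fs$ which is the identity on $\cG_0\oplus\cG_1$. Its kernel $J$ is $\fa$-stable, hence graded, and lies in degrees at least $2$. For $Y\in\fg^\alpha_{-\alpha}$ we have
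\begin{equation}\label{eq:lower}
\pi[Y,x]=[Y,\pi x]\qquad(x\in\cG_+),
\end{equation}
where the right side is computed in $\bar\fp^\alpha$ and lies in $\fm^\alpha+\bar\fs$. Indeed, both sides are derivations along $\pi$ as functions of $x$. They agree on $\cG_1$, because $\beta-\alpha$ is not a weight of $\bar\fp^\alpha$ for $\beta\neq\alpha$. So $J$ is an ideal of $\cG$, and we obtain a finite-dimensional algebra
$$\bar\fg=\cG/(J+\theta J)=\theta\fn\oplus\fm\oplus\fa\oplus\fn .$$

Define a linear injection $\iota:\bar\fp^\alpha\to\bar\fg$ to be the identity on $\fm^\alpha+\bar\fs$, with $\iota\theta_\alpha=\theta\iota$ on $\fg^\alpha$. The $x$ such that $\iota[x,y]=[\iota x,\iota y]$ for all $y$ form a subalgebra. It contains $\fg^\alpha_{-\alpha}$: use \eqref{eq:lower} for $y\in\fn$, the local brackets for $y\in\fm^\alpha+\fa$, and $\theta$ for $y\in\fg^\alpha_{-\alpha}+\fg^\alpha_{-2\alpha}$. So it contains $\fg^\alpha_{-2\alpha}$, and then by skew-symmetry it contains $\fm^\alpha+\bar\fs$. Hence $\bar\fp^\alpha$ is a subalgebra of $\bar\fg$.

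\emph{Step 3: semisimplicity.} The trace condition on $\fm$ shows that $\cG_0$ acts faithfully on $\fn$. So $\cG_0$ contains no non-zero ideal of $\bar\fg$. Let $\fj$ be the radical of $\bar\fg$. Suppose $\fj\cap\fn\neq0$, take a weight $\lambda$ of $\fj\cap\fn$ of least height, and choose $\alpha\in\Pi$ with $\lambda(H_\alpha)>0$. Since $\fj\cap\fg^\alpha=0$, we have $\lambda\notin\R\alpha$. Then a non-zero $Y\in\fg^\alpha_{-\alpha}$ maps $\bar\fs_\lambda$ injectively into $\bar\fs_{\lambda-\alpha}\subset\fn$, contrary to the choice of $\lambda$. So $\fj\cap\fn=0$. As $\fj$ is stable under $\fa$ and $\theta$, it lies in $\cG_0$ and is zero. A compact ideal centralizes $\fa$, so it also lies in $\cG_0$ and is zero.

The centralizer of $\fa$ is $\fm\oplus\fa$, and $\fm$ acts faithfully on $\cG_1$ by semisimple maps with imaginary eigenvalues. So $\fa$ is a maximal $\R$-diagonalizable subalgebra, and $\fa+\fn$ is an Iwasawa subalgebra with simple roots $\Pi$.
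\end{proof}

\subsection{Splitting over the core}\label{sec:split}
Let $\fe$ be an envelope of $\fs$. Apply Proposition \ref{prop:glue}, taking $\fp^\alpha$ to be the rank one piece of $\fe$ whenever $\alpha$ is a simple root of $\fe$. By Lemma \ref{lem:extend}, the inclusion $\bar\fs\subset\bar\fg$ extends to a homomorphism $\bar\fe\to\bar\fg$. It is injective, since every non-zero ideal of $\bar\fe$ meets $\bar\fs$. We regard it as an inclusion.

For every envelope $\ff$ of $\fs$ there is a natural map $\bar\ff\to\Out(\ii)=\Der(\ii)/\ad\ii$. By Lemma \ref{lem:extend}, the map on $\bar\fs$ extends to
$$\bar\rho:\bar\fg\to\Out(\ii).$$
By Lemma \ref{lem:rigid}(i), $\bar\rho$ restricts to the natural maps on $\bar\fe$ and on each $\bar\fp^\alpha$. Each Levi factor of the preimage of $\bar\rho(\bar\fg)$ in $\Der(\ii)$ gives a lift $\rho:\bar\fg\to\Der(\ii)$. For $\ff=\fs$, $\fe$ or $\fp^\alpha$, the subalgebra $\ff^\rho=\{x\in\ff:\ad x|_\ii=\rho(\bar x)\}$ is an extension
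$$0\to\fz\to\ff^\rho\to\bar\ff\to0,$$
where $\fz$ is the center of $\ii$, a $\bar\fg$-module. Let $c_\ff\in H^2(\bar\ff,\fz)$ be its class. Each $c_\ff$ restricts to $c_\fs$.

\begin{lemma}\label{lem:split}
For every lift $\rho$ we have $c_\fe=0$.
\end{lemma}

\begin{proof}
We first show $c_\fs=0$. This class extends to $\fm^\alpha+\bar\fs$, so it is invariant under $\fm^\alpha+\fa$. Since $\cG_{\pm1}$ generate $\bar\fg$, these algebras span $\cG_0=[\cG_{-1},\cG_1]$. Now $\cG_0$ acts completely reducibly on cochains, and the invariant subcomplex of $C^*(\bar\fs,\fz)$ is $\Lambda^*\fa^*\otimes C^*(\fn,\fz)^{\cG_0}$, with differential $\pm1\otimes d_\fn$.

By Kostant's theorem \cite[Theorem 5.14]{Ko}, if $V$ is an irreducible $\bar\fg^\C$-module of highest weight $\mu$, then the highest weights of $\cG_0^\C$ on $H^j(\fn^\C,V)$ have the form $w(\mu+\varrho)-\varrho$. Here $w$ has length $j$ and $\varrho$ is half the sum of the positive roots. Such a weight is zero only if $j=0$ and $\mu=0$. Hence $c_\fs$ is represented by some $\omega\in\Lambda^2\fa^*\otimes\fz^{\bar\fg}$.

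Take a cocycle representing $c_{\fp^\alpha}$, project its values $\bar\fg$-equivariantly to $\fz^{\bar\fg}$, and restrict it to $\fg^\alpha\oplus(\fa\cap\ker\alpha)$. This gives a cocycle $\omega_\alpha$ with trivial coefficients. On the abelian algebra $\fa$ it is cohomologous, hence equal, to $\omega$. The cocycle identity gives $\omega_\alpha([\fg^\alpha,\fg^\alpha],\fa\cap\ker\alpha)=0$, so $\omega(H_\alpha,\fa)=0$. As the coroots span $\fa$, we get $\omega=0$.

It follows that $c_\fe$ restricts to zero on $\rad\bar\fe\subset\bar\fs$. In the Hochschild--Serre spectral sequence of the ideal $\rad\bar\fe$ we have $E_2^{2,0}=E_2^{1,1}=0$, by Whitehead's lemmas. So restriction to the radical is injective on $H^2$, and $c_\fe=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:env}}
(i) We keep the notation of Section \ref{sec:split}, and begin by making $F$ act on $\bar\fg$.

Call $\alpha\in\Pi$ \emph{loose} if the map $\fs^\alpha\to\Der(\bar\fu^\alpha)\oplus\Out(\ii)$ is zero. By Lemma \ref{lem:quotient}, $\fs^\alpha$ depends only on $\alpha$ and $\fh$. As Cartan subalgebras are conjugate by inner automorphisms, the set of loose roots is independent of $\fh$ and invariant under $\Aut(\fs)$.

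Suppose $\alpha$ is not loose, and let $\fp,\fp'$ be rank one envelopes with simple root $\alpha$. Their Levi factors embed in $\Der(\bar\fu^\alpha)\oplus\Out(\ii)$ by maps which agree on $\fs^\alpha$. By Lemma \ref{lem:rigid}(ii) the images coincide. Hence
\begin{equation}\label{eq:unique}
\text{the identity of $\bar\fs$ extends to an isomorphism $\bar\fp\to\bar\fp'$.}
\end{equation}
If $\alpha$ is loose, then $\fs^\alpha$ is an ideal of $\bar\fs$, and so is independent of $\fh$. In this case $\alpha$ is orthogonal to the rest of $\Pi$, and $\fg^\alpha$ is an ideal of $\bar\fg$ killed by $\bar\rho$.

Let $\fg''$ be the sum of the $\fg^\alpha$ over those loose $\alpha$ which are not simple roots of $\fe$. Write $\bar\fg=\fg'\oplus\fg''$ as a sum of ideals, and correspondingly $\bar\fs=\fs'\oplus\fs''$. Here $\fs''$ is the sum of the $\fs^\alpha$, and $\fs'$ is the intersection of the $\bar\fu^\alpha$, over the same roots. So both are $F$-invariant. Also $\bar\fe\subset\fg'\oplus\fs''$.

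Let $f\in F$ and let $\alpha$ be a simple root of $\fg'$. Then the action of $f$ on $\bar\fs$ extends to an isomorphism $\bar\fp^\alpha\to\bar\fp^{f\alpha}$. This is clear if $\alpha$ is a simple root of $\fe$, and otherwise it follows from \eqref{eq:unique} by transport of structure. By Lemmas \ref{lem:extend} and \ref{lem:rigid}(i), the action of $F$ extends to $\fg'\oplus\fs''$, and hence from $\fs'$ to $\fg'$. By (S4), after changing the embedding $\fs''\subset\fg''$ by an automorphism of $\fs''$, the action of $F$ on $\fs''$ extends to $\fg''$. Since $\bar\rho$ and its lifts vanish on $\fg''$, this change does not affect their restrictions to $\bar\fe$, and Lemma \ref{lem:split} remains valid.

Now $F$ acts on $\bar\fg$. The action is continuous, because restriction from the stabilizer of $\bar\fs$ in $\Aut(\bar\fg)$ to $\Aut(\bar\fs)$ is an injective morphism of real algebraic groups. By Lemma \ref{lem:rigid}(i), both $\bar\rho$ and the inclusion $\bar\fe\subset\bar\fg$ are equivariant. By (S1) we may choose an equivariant lift $\rho$. The splittings of $\fe^\rho\to\bar\fe$ form an affine space, which is non-empty by Lemma \ref{lem:split}, and the compact group $F$ has a fixed point in it. This gives an equivariant isomorphism
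$$\fe\cong\bar\fe\ltimes_\rho\ii\subset\bar\fg\ltimes_\rho\ii$$
which carries $\fs$ onto $\bar\fs\ltimes_\rho\ii$. Thus $\bar\fg\ltimes_\rho\ii$ is the required envelope.

(ii) Let $\fg_k\ltimes_{\rho_k}\ii$, $k=1,2$, be maximal envelopes. The images of the $\fg_k$ in $\Out(\ii)$ have a common Iwasawa subalgebra, the image of $\bar\fs$. So they coincide, by Lemma \ref{lem:rigid}(ii). The $\rho_k(\fg_k)$ are Levi factors of the preimage of this algebra in $\Der(\ii)$, and hence are conjugate by an automorphism of $\ii$. The ideals $\ker\rho_k$ both have $\ker(\bar\fs\to\Out(\ii))$ as an Iwasawa subalgebra, so they are isomorphic by (S4). Therefore the two envelopes $\ker\rho_k\oplus(\rho_k(\fg_k)\ltimes\ii)$ are isomorphic. Since Iwasawa subalgebras are conjugate, the isomorphism can be chosen to take $\fs$ onto $\fs$.\qed

\section{Isometry groups in the completely solvable case}

A \emph{symmetry group} of a simply-connected solvable group $R$ will mean a closed subgroup $G$ of some $\Isom(R,g)$, with $g$ left-invariant, which contains the left translations. Then $G=RL$, where the stabilizer $L$ of the identity is compact and acts faithfully on $\fg/\fl$. We call $G$ \emph{tame} if its Levi subgroups have finite center. Closed subgroups of tame groups are tame, because every connected semisimple subgroup lies in a Levi subgroup, and connected linear semisimple groups have finite center.

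\subsection{Enlarging a symmetry group}\label{sec:enlarge}
The first step applies to any $R$, and we will need it in this generality later. Let $A_R\subset\Aut(\fr)=\Aut(R)$ be the identity component of the real Zariski closure of $\Ad(R)$. Fix a maximal compact subgroup $T$ of $A_R$. Let $\tau(X)\in\ft$ be the component of $\ad X$ in the decomposition (S3), and put
$$\fs=\{X-\tau(X):X\in\fr\}\subset\fr\rtimes\ft .$$
The group $T$ acts trivially on $\fr/[\fr,\fr]$, and $\tau$ vanishes on $[\fr,\fr]$. So $\fs$ is an ideal. It consists of those elements of $\fr\rtimes\ft$ whose adjoint maps have real eigenvalues. The corresponding subgroup $S$ is the real shadow of $R$. We have $R\rtimes T=S\rtimes T$, so $S$ acts simply transitively on $R$. We use this to identify the manifolds $R$ and $S$, and $T$ then acts by automorphisms of both groups. If $R$ is completely solvable, then $T$ is trivial.

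The following is a variant of \cite[Proposition 4.1]{J19} which does not assume unimodularity and keeps track of Levi subgroups.

\begin{lemma}\label{lem:enlarge}
Let $G$ be a symmetry group of $R$. After conjugation by an automorphism of $R$, it lies in a symmetry group $G'\supset R\rtimes T$ which has the same Levi subgroups. If $R$ is completely solvable, then $\ad_\fg X$ has real eigenvalues for all $X\in\fr$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the identity components of the Zariski closures of $\Ad(G^0)$ and $\Ad_\fg(R)$ in $\Aut(\fg)$. The Lie algebra $\Lie A'+\ad\fg=\Lie A'+\ad\fl$ is spanned by algebraic subalgebras. So it is algebraic, and equals $\Lie A$. Thus $A'\Ad(L^0)$ is open and closed in $A$, and equals $A$.

By (S2), applied to $A\cdot\Ad(L)$, there is a maximal compact subgroup $U$ of $A$ which contains $\Ad(L^0)$ and is normalized by $\Ad(L)$. It is connected, and $U=T'\Ad(L^0)$ with $T'=U\cap A'$. Since $A'/T'=A/U$ is contractible, $T'$ is a maximal compact subgroup of $A'$, and so is a torus.

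A torus thus acts transitively on $U/\Ad(L^0)$, and hence every maximal torus of $U$ does. Each element of $\Ad(L^0)$ lies in a maximal torus and fixes a point, so it acts trivially. Therefore $\Ad(L^0)$ is normal in $U$ with abelian quotient, and $U=Z(U)^0\Ad(L^0)$. Take $z\in Z(U)$ and $X\in\fl$. Then $\ad(zX)=\ad X$, so $zX-X$ is central in $\fg$ and is fixed by $A$. As $z^nX=X+n(zX-X)$ is bounded, $zX=X$. So $U$ preserves $\fl$.

The manifold $G/L$ is simply-connected. Hence the compact group $L'=U\Ad(L)$ of automorphisms of $(\fg,\fl)$ acts on it, fixing the base point, normalizing $G^0$, and extending the action of $L$. An $L'$-invariant inner product on $\fg/\fl$ gives a metric invariant under $G'=G^0L'=RL'$. So $G'\supset G$ is a symmetry group. In its Lie algebra, $\fg$ is an ideal with abelian quotient, so the Levi subgroups are unchanged.

The torus $T'$ preserves $\fr$, so it acts on $R$ by automorphisms. The restriction map $A'\to A_R$ is onto, and by (S3) it takes $T'$ onto a maximal compact subgroup. This is conjugate to $T$ in $A_R$, which proves the first assertion. If $R$ is completely solvable, then $T'$ acts trivially on the manifold $R$, and hence on $\fg$. So $T'$ is trivial and $A'=A'_+$.
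\end{proof}

\subsection{The symmetry groups of $S$}
Now let $S$ be simply-connected and completely solvable. We recast the structure theory of Gordon and Wilson \cite{GW} in terms of envelopes. A \emph{datum} $(\fe,\fg_1,\fk,\chi,L)$ consists of
\begin{itemize}
\item an envelope $\fe$ of $\fs$, a Levi factor $\fg_1$ of $\fe$, and a maximal compact subalgebra $\fk$ of $\fg_1$;
\item a homomorphism $\chi$ from $\fk$ to the center of $\fe$, with graph $\fk_\chi=\{X+\chi(X):X\in\fk\}$;
\item a compact group $L\subset\Aut(\fe)$ which contains $\Ad(K)$ and preserves $\fg_1$, $\fk$ and $\fk_\chi$.
\end{itemize}
Here $E$ is the simply-connected group with Lie algebra $\fe$, and $K$, $K_\chi$ are the connected subgroups with Lie algebras $\fk$, $\fk_\chi$. Note that $\Ad(K)=\Ad(K_\chi)$ is compact. The map $\chi$ generalizes the construction in \cite[Example 1.6]{GJ19}.

By the Iwasawa decomposition, $S\times K_\chi\to E$ is a diffeomorphism. So $E$ and $L$ act on $S=E/K_\chi$, and $K_\chi$ acts through $L$. Together they generate a symmetry group $SL$ of $S$ with stabilizer $L$, which we call the group of the datum.

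\begin{prop}\label{prop:data}
\begin{enumerate}
\item Every symmetry group $G$ of $S$ is the group of a datum in which $\chi$ takes values in the center of $\fg$.
\item Replacing $\chi$ by $0$ in a datum does not change the Lie algebra of its group, up to isomorphism.
\item The group of a datum is tame if and only if $\chi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Call a solvable subalgebra of $\fg$ triangular if it acts on $\fg$ with real eigenvalues. By Lemma \ref{lem:enlarge}, $\fs$ is triangular. It is maximal triangular, because $\fg=\fl\oplus\fs$ and every non-zero element of $\fl$ has a non-real eigenvalue. Let $\fu$ be the set of elements of $\rad\fg$ acting with real eigenvalues. By Lie's theorem it is an ideal containing the nilradical. Let $\fg_1$ be the non-compact part of a Levi factor, with Iwasawa subalgebra $\fs_1$. Then $\fe=\fg_1+\fu$ is an ideal invariant under $\Aut(\fg)$, and $\fs_1+\fu$ is triangular. Maximal triangular subalgebras are conjugate \cite{Vi}, so we may assume $\fs_1+\fu\subset\fs$. As $\fs_1$ is maximal triangular in $\fg/\rad\fg$, and $\fs\cap\rad\fg\subset\fu$, we have equality. So $\fe$ is an envelope of $\fs$.

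Since $\fe+\fl=\fg$, the group $L$ acts faithfully on $\fe$. By (S1) we may re-choose $\fg_1$, and choose $\fk$, to be $L$-invariant. Write $X\in\fl\cap\fe$ as $X_1+X_2$, with $X_1\in\fg_1$ and $X_2\in\fu$. As $X$ normalizes $\fg_1$ and $\fk$, we get $[X_2,\fg_1]=0$ and $X_1\in\fk$. So $X_2$ is a difference of commuting elliptic elements of $\fg$. It acts with real eigenvalues, and hence is central. From $\fe=(\fl\cap\fe)\oplus\fs$ we see that $X\mapsto X_1$ is an isomorphism $\fl\cap\fe\to\fk$. Thus $\fl\cap\fe=\fk_\chi$ for some $\chi$, and $G$ is the group of the resulting datum.

(ii) Let $\fc\subset\fl$ consist of the derivations vanishing on $\fg_1$. Then $\fl=\ad\fk\oplus\fc$. The natural map from $\fc\ltimes\fe$ to the Lie algebra of the group is onto, and is an isomorphism by a dimension count. This description does not involve $\chi$.

(iii) By the proof of (ii), $\fg_1$ is the non-compact part of a Levi factor. So tameness means that the corresponding subgroup $G_1$ has finite center, or equivalently that the subgroup $K_1$ with Lie algebra $\fk$ is compact. If $\chi=0$, then $Z(G_1)\subset K_1\subset L$. So $Z(G_1)$ injects into the finite center of $\Ad_\fe(G_1)$. Conversely, if $K_1$ is compact, then $\exp t\chi(X)=\exp(-tX)\exp t(X+\chi(X))$ is a bounded one-parameter subgroup of the closed subgroup $S$. This forces $\chi(X)=0$.
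\end{proof}

\subsection{The largest symmetry group}
Call a datum \emph{maximal} if $\fe$ is a maximal envelope, $\chi=0$, and $L$ is a maximal compact subgroup of the algebraic group $\Aut(\fe,\fg_1,\fk)$ of automorphisms preserving $\fg_1$ and $\fk$. Such an $L$ contains the compact normal subgroup $\Ad(K)$. Maximal data exist, by Theorem \ref{thm:env}(i) with $\fe=\fs$. Let $\hat G$ be the group of one of them. It is tame.

\begin{thm}\label{thm:cs}
Every tame symmetry group of $S$ is conjugate into $\hat G$ by an automorphism of $S$. The Lie algebra of every symmetry group of $S$ embeds in that of $\hat G$. No symmetry group of $S$ properly contains $\hat G$.
\end{thm}

\begin{proof}
Any two maximal data are isomorphic, by Theorem \ref{thm:env}(ii) and the conjugacy of Levi factors, of maximal compact subalgebras, and of maximal compact subgroups. Since $\Ad(K)$ is transitive on Iwasawa subalgebras, the isomorphism can be chosen to preserve $\fs$. So the groups of any two maximal data are conjugate by an automorphism of $S$.

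Let $G$ be tame, with datum $(\fe,\fg_1,\fk,0,L)$, and let $F$ be the stabilizer of $\fs$ in $L$. By the same transitivity, $L=\Ad(K)F$, so $G$ is generated by the actions of $E$ and $F$. By Theorem \ref{thm:env}(i), $\fe$ lies in a maximal envelope $\fe'$ on which $F$ acts. The group generated by $F$ and $\exp\ad\fg_1$ is completely reducible on $\fe'$, as $F$ is compact and normalizes $\fg_1$. So it preserves a Levi factor $\fg_1'$. The normalizer of $\fg'_1$ is the direct sum of $\fg'_1$ and a solvable algebra, so $\fg_1\subset\fg_1'$. The compact group $\Ad_{\fe'}(K)F$ preserves a maximal compact subalgebra $\fk'$ of $\fg'_1$, and then $\fk\subset\fk'$. Choose a maximal compact subgroup $L'$ of $\Aut(\fe',\fg_1',\fk')$ containing $F$. The natural map $E/K\to E'/K'$ is the identity of $S$, and is equivariant for $E$ and $F$. So $G$ lies in the group of the maximal datum $(\fe',\fg'_1,\fk',0,L')$. This proves the first assertion.

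The second follows from the first and Proposition \ref{prop:data}. If $G\supset\hat G$ is a symmetry group, the second assertion gives $G^0=\hat G^0$. So $G$ is tame and is conjugate into $\hat G$. Comparing the numbers of components, we get $G=\hat G$.
\end{proof}

\section{Proof of the main results for general solvable groups}

Let $R$, $T$ and $S$ be as in Section \ref{sec:enlarge}. Since $S\rtimes T$ is a tame symmetry group of $S$, we may choose $\hat G$ so that
$$R\subset S\rtimes T\subset\hat G .$$
Let $\hat g$ be any $\hat G$-invariant metric. It is left-invariant for both $R$ and $S$, and $\Isom(R,\hat g)=\hat G$ by Theorem \ref{thm:cs}.

\subsection{Proof of Theorem \ref{thm:best}}
By Lemma \ref{lem:enlarge}, a conjugate of $\Isom(R,g)$ lies in a symmetry group of $S$, which is tame if $\Isom(R,g)$ is. Theorem \ref{thm:cs} now gives (i) and the ``if'' part of (ii). The ``only if'' part holds because $\hat G$ is tame. The assertion about groups of real type is proved in Section \ref{sec:aut}.\qed

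\subsection{Proof of Theorem \ref{thm:main}}
If all left-invariant metrics on $R$ have tame isometry groups, then $\hat g$ is maximally symmetric. Conversely, suppose $g_0$ is maximally symmetric. Then $\Isom(R,g_0)$ contains a conjugate of $\hat G$, and this conjugate is open by Theorem \ref{thm:best}(i). So $\Isom(R,g_0)$ is tame, and hence so are all the others. It remains to show that $R$ has a symmetry group which is not tame if and only if (a) and (b) hold. We first restate the two conditions.

Condition (b) says that $\fs$ has a rank one envelope with Levi factor $\su(n,1)$.

Condition (a) says that $\fs$ contains a non-zero central element of $\fs\rtimes\ft=\fr\rtimes\ft$. Indeed, if $X-\tau(X)\neq 0$ is central, then $X\neq0$ and $\ad X=\tau(X)$, so $X$ is elliptic. Conversely let $X\neq0$ be elliptic. After applying an element of $A_R$ we have $\ad X\in\ft$, so $\tau(X)=\ad X$ and $X-\tau(X)$ centralizes $\fr$. For $t\in T$, the element $tX-X$ is central in $\fr$, and so is fixed by $T$. As in Lemma \ref{lem:enlarge} this gives $tX=X$. So $X-\tau(X)$ centralizes $\ft$ as well.

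Suppose that $R$ has a symmetry group $G$ which is not tame. By Lemma \ref{lem:enlarge} we may assume $G\supset S\rtimes T$. By Proposition \ref{prop:data}, $G$ has a datum in which $\chi\neq0$ takes values in the intersection of $\fs$ with the center of $\fg$. This gives (a). Moreover $\fk\neq[\fk,\fk]$, so $\fg_1$ has a simple factor of Hermitian type. The longest restricted roots of such a factor have multiplicity one \cite{Moo}. So $\alpha$ or $2\alpha$ has multiplicity one for some simple root $\alpha$, which means $\fg^\alpha\cong\su(n,1)$ for some $n\geq1$. The corresponding rank one piece gives (b).

Now assume (a) and (b). Let $(\hat\fe,\hat\fg_1,\hat\fk,0,\hat L)$ be the datum of $\hat G$, so that $T\subset\hat L$. By Lemma \ref{lem:quotient}(ii), $\hat\fe$ has rank $|\Pi|$, so every element of $\Pi$ is a simple root of $\hat\fe$. By (b), Lemma \ref{lem:roots} and (S4), one of the subalgebras $\fg^\alpha\subset\hat\fg_1$, formed using the Cartan involution of $\hat\fk$, is isomorphic to $\su(n,1)$. The connected group $T$ preserves $\hat\fg_1$, $\hat\fk$ and $\fs$, and hence each restricted root space. So it preserves $\fg^\alpha$, $\fk=\hat\fk\cap\fg^\alpha$ and $\fp=\fg^\alpha+\fs$. It acts trivially on the one-dimensional space $\fk/[\fk,\fk]$.

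By (a) there is a non-zero $W$ in the center of $\fs$ which is fixed by $T$. By Lemma \ref{lem:rigid}(i) it is central in $\fp$. Let $\chi:\fk\to\R W$ be a non-zero homomorphism, and let $L=\Ad(K)T\subset\Aut(\fp)$. Then $(\fp,\fg^\alpha,\fk,\chi,L)$ is a datum. Its group contains $S\rtimes T\supset R$, and is not tame.\qed

\subsection{Proof of Corollary \ref{cor:soliton}}
A left-invariant Ricci soliton on $R$ is isometric to a left-invariant metric $g$ on $S$ \cite[Theorem 1.4]{GJ21}, and this satisfies $\Ric=c\,\mathrm{Id}+D$ with $D\in\Der(\fs)$ \cite{J15}. If $S$ is abelian, then $g$ and $\hat g$ are both flat and we are done. Otherwise $g$ is not flat \cite{Mi}, and $c<0$ \cite{La}. Let $(\fe,\fg_1,\fk,\chi,L)$ be a datum for $G=\Isom(S,g)$, constructed as in Proposition \ref{prop:data}(i).

We first show that $\chi=0$. The homogeneous Ricci flow starting at $g$ is $G$-invariant, and up to scale it is given by pulling back $g$ by the automorphisms $\phi_s=e^{sD}$. So the $\phi_s$ normalize $G^0$ and $L^0$, and act on $\fe$. Let $X$ lie in the center of $\fk$. Then $X+\chi(X)$ is central in the ideal $\fk_\chi$ of $\fl$, and hence in $\fl$. It is therefore fixed by $\phi_s$, as a torus has discrete automorphism group. Write $\phi_s\fg_1=e^{\ad Y}\fg_1$, with $Y$ in the nilradical of $\fe$. Comparing modulo the radical gives $\phi_sX=e^{\ad Y}X$. So
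$$e^{\ad Y}X-X=\chi(X)-\phi_s\chi(X)$$
is central. Thus $\ad X$ commutes with $e^{\ad Y}$, and hence with $\ad Y$. So $[X,Y]$ is central, and it vanishes because $\ad X$ is semisimple. We conclude that $\phi_s$ fixes $W=\chi(X)$, that is, $\Ric W=cW$. But the Ricci curvature is non-negative in central directions \cite[Corollary 1.3]{Mi}. So $W=0$.

Thus $G$ is tame, and by Theorem \ref{thm:cs} we may assume $G\subset\hat G$, so that $L\subset\hat L$. To get equality, it suffices to embed the compact Lie group $\hat L$ in $L$.

B\"ohm and Lafuente \cite[Theorem A]{BL} proved that on a non-abelian solvable group of real type, the scalar curvature normalized Ricci flow of any left-invariant metric converges in the Cheeger--Gromov topology, to a limit which does not depend on the initial metric. On $S$ the limit must be $g$, up to scale. Start the flow at $\hat g$; all the resulting metrics are $\hat G$-invariant. Since $(S,g)$ is complete, analytic and simply-connected, for large $m$ the group $L$ is the stabilizer in the orthogonal group of the tensor $(\mathrm{Rm},\nabla\mathrm{Rm},\dots,\nabla^m\mathrm{Rm})$ at the identity. In suitable orthonormal frames, the corresponding tensors along the flow converge to this one. By the slice theorem their stabilizers are eventually conjugate into $L$. These stabilizers contain copies of $\hat L$, so $G=\hat G$. The last sentence of the corollary follows from the proof of Theorem \ref{thm:main}.\qed

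\section{Conjugating by automorphisms of $R$}\label{sec:aut}

We keep the notation of the previous section, and view $\Aut(R)$ and $\Aut(S)$ as groups of diffeomorphisms of one manifold. Let $Z$ be the identity component of the centralizer of $T$ in $\Aut(S)$. Let $N$ be the normalizer of $\hat G$ in $Z$, and let $Z_R=Z\cap\Aut(R)$. Regard $\tau$ as a linear map $\fs\to\ft$, so that $\fr=\{Y+\tau(Y):Y\in\fs\}$. Then
$$Z_R=\{z\in Z:\tau\circ z=\tau\}.$$

\begin{lemma}\label{lem:centralizer}
If $G$ is a tame symmetry group of $S$ containing $T$, then $z^{-1}Gz\subset\hat G$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Applying Theorem \ref{thm:cs} to the groups $S\rtimes F$, with $F\subset\Aut(S)$ compact, shows that $\hat F=\hat G\cap\Aut(S)$ is a maximal compact subgroup of $\Aut(S)$. It contains $T$. By (S2), the fixed set of $T$ in $\Aut(S)/\hat F$ is a connected submanifold. Its tangent space at each point is the image of the $T$-fixed part of $\Der(\fs)$, which is $\Lie Z$. So $Z$ acts transitively on it. Choose $a\in\Aut(S)$ with $a^{-1}Ga\subset\hat G$. Then $a\hat F$ is fixed by $T$, so $a\in z\hat F$ for some $z\in Z$. This $z$ works.
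\end{proof}

Suppose that $R$ is of real type. If $X-\tau(X)$ lies in the nilradical of $\fs$, then $\ad X$ has only imaginary eigenvalues. So $\ad X$ is nilpotent and $\tau(X)=0$. Derivations of $\fs$ take values in the nilradical, and therefore $Z=Z_R$. Lemmas \ref{lem:enlarge} and \ref{lem:centralizer} now give the last assertion of Theorem \ref{thm:best}. For arbitrary $R$ we have the following.

\begin{prop}\label{prop:aut}
The group $R$ has a metric which satisfies Definition \ref{def:max} with $\phi\in\Aut(R)$ if and only if $Z=Z_RN$ and at least one of the conditions \textup{(a)}, \textup{(b)} fails.
\end{prop}

\begin{proof}
If (a) or (b) fails, all symmetry groups of $R$ are tame. Sufficiency then follows from Lemmas \ref{lem:enlarge} and \ref{lem:centralizer}.

Conversely, suppose that such a metric exists. Then (a) or (b) fails, by Theorem \ref{thm:main}. An $\Aut(R)$-conjugate of its isometry group contains $\hat G$, and so equals $\hat G$ by Theorem \ref{thm:cs}. Hence we may take the metric to be $\hat g$. For $z\in Z$, the group $z\hat Gz^{-1}$ contains $R\rtimes T$. So it is contained in, and hence equal to, $b\hat Gb^{-1}$ for some $b\in\Aut(R)$. A symmetry group containing $T$ meets $A_R$ in a compact group, which must be $T$. As $A_R$ is normal in $\Aut(R)$, it follows that $b$ lies in the normalizer $Q$ of $T$ in $\Aut(R)$.

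The group $Q$ normalizes $R\rtimes T$, and hence $S$. So it lies in the normalizer $P$ of $T$ in $\Aut(S)$, whose identity component is $Z$. Consider the homogeneous space of $P$-conjugates of $\hat G$. We have shown that the $Q$-orbit of $\hat G$ contains the open, connected $Z$-orbit. All $Q^0$-orbits in the latter are therefore open, and so $Q^0$ is transitive on it. Since $Q^0\subset Z_R$, we get $Z=Z_RN$.
\end{proof}

\begin{example}
It was asked in \cite{J19} whether automorphisms always suffice for unimodular groups. Let $R=\R^2\ltimes\C^2$, where $(t_1,t_2)$ acts by $\operatorname{diag}(e^{it_1},e^{it_2})$. Then $S=\R^2\times\C^2$ is abelian, $\hat G$ is the Euclidean group, and $Z=GL_2^+(\R)\times(\C^*)^2$. Here $Z_R=(\C^*)^2$, while $N$ consists of similarities, so $Z\neq Z_RN$. Thus $R$ is a unimodular maximal symmetry space for which automorphisms do not suffice. That this kind of failure can occur on passing from $S$ to $R$ was first observed in \cite{GJ21}.
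\end{example}

\end{document}
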